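# Jain-Sequence Fractional Pumps of Hubbard Bosons in the Thin-Torus Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice bosons in a magnetic field are expected to form fractional quantum Hall states, which become crystals on a thin torus. We prove this thin-torus picture for the Hofstadter-Hubbard model at small flux, with no band projection and for every on-site repulsion, including hard-core bosons. A torus of width $W$ is incompressible at every Jain filling $\nu=n/(n+1)$ with $n\le W^2/3$. It has $n+1$ crystalline ground states, a gap that is uniform in its length, and many-body Chern number $n/(n+1)$. The states beyond $\nu=1/2$ are stabilized by a repulsive $(n+1)$-body interaction generated by band mixing, whose leading asymptotics we derive.

## I. Introduction

Bosons that hop in a magnetic field and repel each other on site provide the simplest route to fractional quantum Hall physics with cold atoms. Numerical studies find the Laughlin state at $\nu=1/2$ and members of the Jain sequence [1]. Grusdt and Höning [2] showed that a two-leg ladder realizes the thin-torus limit of this Hofstadter-Hubbard model. At flux $1/4$ they found numerically an incompressible charge density wave (CDW) with Chern number $1/2$. Later numerical work treated other ladders and cylinders [3].

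The crystal picture goes back to Tao and Thouless. Bergholtz and Karlhede obtained the whole hierarchy from a convex electrostatic interaction between lowest-Landau-level orbitals, and this was developed into a devil's staircase [4]; see also [5]. Rigorous gaps were first found for truncated pseudopotentials [6]. In 2026 they were proved for the full Laughlin and Moore-Read parent Hamiltonians, and the Laughlin gap was shown to be stable [7]. The closest result is that of Lemm et al. [8], who treat the $\nu=1/3$ pseudopotential and its perturbations on a thin torus. Lattice models with exact fractional ground states have also been constructed [9]. To our knowledge, no gap at fractional filling has been proved for the bosonic Hofstadter-Hubbard model itself, nor at Jain fillings beyond $1/2$ for a contact interaction.

In this paper we prove both on thin tori. Two legs give the pump with charge $1/2$, three legs add $2/3$ and $3/4$, and the number of fractions obtained grows as $W^2$. The result is asymptotic in the flux and does not cover the value $1/4$ used in [2]. We follow the general strategy of quantum Pirogov-Sinai theory [10]. The main new ingredient is the determination of an effective interaction that is exponentially smaller than the microscopic terms, none of which is treated as small.

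Sec. II defines the model and states the theorem. Sec. III collects single-particle estimates. Sec. IV derives the effective Hamiltonian and proves incompressibility, and Sec. V computes the Chern number. Sec. VI concludes.

## II. Model

With unit hopping, the Hamiltonian is

$$H=-\sum_{\langle i,j\rangle}\big(e^{i\phi_{ij}}a_i^\dagger a_j+\text{h.c.}\big)+\frac U2\sum_j n_j(n_j-1),\qquad 0<U\le\infty .$$

The torus has $W\times Md$ sites and twist angles $\theta_x,\theta_y$. The flux per plaquette is $\alpha=1/(Wd)$ with $d$ an integer, so there are $M$ flux quanta. The ladder of [2] is the case $W=d=2$.

### A. Relation to a chain of wells

Fourier transformation across the torus gives each boson a *label* $k\in\mathbb Z_W$. Give rung $y$ the coordinate $s=y/d-\theta_x/2\pi$. Up to a constant, the single-particle Hamiltonian is

$$h=-\Delta_y+v(s-k),\qquad v(u)=4\sin^2(\pi u/W).$$

There is a well at each integer $s=m$, for the label $k\equiv m$. Translation by $d$ rungs combined with $k\to k+1$ is a symmetry. The interaction acts between bosons on the same rung and conserves their total label modulo $W$.

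Tunneling is governed by

$$a(u)=2\,\mathrm{arsinh}\,|\sin(\pi u/W)|,\qquad \sigma=4\int_0^{1/2}a(u)\,du<\frac\pi W .$$

The function $a$ is even, $W$-periodic and subadditive. It increases on $[0,W/2]$ and satisfies $\cosh a=1+v/2$.

*Cell* $m$ consists of the rungs nearest to well $m$, and a *link* is the bond between two cells. Let $\varphi_m$ be the single-particle ground state of cell $m$ with the hopping across its links removed. We subtract its energy $e$ from $h$. Let $\hat\eta_m$ project on the state of the cell with one boson in $\varphi_m$, and let $P_m$ project on the span of this state and the empty cell. A basis of the range of $\bigotimes P_m$ is given by *patterns* $\eta$ of zeros (*holes*) and ones.

### B. Main result

**Theorem.** Fix $W\ge2$, $U\in(0,\infty]$, an integer $1\le n\le W^2/3$, and $\beta\in(0,1/4)$. Put $q=n+1$ and $\nu=n/q$. There are $c>0$ and $d_0$ such that the following holds for $d\ge d_0$, for all multiples $M\ge M_0(d)$ of $q$, and for all twists.

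1. At $N=\nu M$, the lowest $q$ levels lie within $e^{-cdM}$ of each other. The next level is higher by at least $cJ_n$.
2. These are the lowest levels of $H-\mu\hat N$ for all $\mu$ in an interval of length $(1-2\beta)qJ_n$.
3. In the uniform mixture of these states, $\langle\hat\eta_m\hat\eta_{m'}\rangle$ equals $n/q$ if $q$ divides $m-m'$, and $(n-1)/q$ otherwise. The error is $O(e^{-cd})$ at all distances.
4. The multiplet has total Chern number $n$. Its many-body Chern number is therefore $C=n/(n+1)$.

The energy scale is independent of $M$. As $d\to\infty$,

$$J_n=(1+o(1))\,V^n\Big(\frac{\log d}{2\pi\alpha}\Big)^{n-1},\qquad V=e^{-\sigma d+o(d)}, \tag{1}$$

where $V=J_1$ is the repulsion between two bosons in adjacent wells.

Below, $\delta$ denotes $e^{-cd}$, with $c>0$ allowed to decrease from line to line. *Negligible* means $O(e^{-cd^2})$, and $\lesssim$ ignores factors $e^{o(d)}$. We set $\tau=d^4$.

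## III. The non-interacting system: orbitals and path bounds

We use three standard semiclassical facts [11], all uniform in $\theta_x$.

**(O1)** Let a potential equal $v$ within a fixed $s$-distance of the wells and be at least $c$ elsewhere. With Dirichlet or Neumann ends, there is one eigenvalue per well within $\delta$ of $e=O(1/d)$. All others exceed $e+c/d$.

**(O2)** The Dirichlet Green function at energy $e$, taken across an interval $I$ that avoids the wells, is $\lesssim\exp(-d\int_Ia\,ds)$.

**(O3)** A single-well ground state is asymptotically Gaussian within $O(\sqrt d)$ rungs of the well. Farther out, and away from the boundary, it decreases per rung by the factor $\exp[-(1+o(1))a]$.

Expand $e^{-tH}$ in the hops along $y$. Each boson then performs a random walk, while the labels evolve under the potential and the interaction. The interaction is positive, and for $U=\infty$ it acts by projections. For given paths, the label evolution therefore has norm at most

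$$\exp\Big(-\sum_i\int(v_*(s_i)-e)\,dt\Big),\qquad v_*(s)=\min_kv(s-k).$$

This remains true with label projectors inserted. While a boson of label $k$ is alone on its rung, $v_*$ may be replaced by $v(s-k)$.

A *traversal* of an interval is a stay in it that enters at one end and leaves at the other.

**Lemma 1.** Consider a bounded number of bosons for a time $O(\tau)$. Prescribe finitely many traversals of intervals $I_j$ that avoid the wells, disjoint in time for each boson. The paths containing them have weight $\lesssim\exp(-d\sum_j\int_{I_j}a_j)$. Here $a_j=\min_ka(s-k)$, or $a_j=a(s-k)$ for a traversal made alone with label $k$.

*Proof.* Split the paths at the ends of the traversals. Integrating over the starting times costs a power of $\tau$. Each traversal is bounded by (O2). Each remaining piece has operator norm at most $2$ by (O1). ∎

We call the exponent $\sum_j\int a_j$ the *cost*. Factors polynomial in the number of hops are harmless, since paths with more than $\tau^2$ hops have negligible weight.

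## IV. Interacting states

Two bosons in adjacent wells collide near their midpoint, which costs the energy $V$. A boson cannot be at its left and right midpoints at once, so collisions on adjacent links exclude each other in time. This reduces the energy gained by treating them independently and produces a repulsion of order $V^r$ among $r+1$ consecutive bosons. Holes then repel each other, and crystals with evenly spaced holes result. We now prove this picture.

### A. Reduction to one orbital per well

For a window $\Lambda$ of cells, let $H_\Lambda$ be the Hamiltonian with the outer links removed. Let $\mathcal J$ map a pattern to the state with one boson of label $m$ on the central rung of each occupied well $m$. Normalize it by $P_\Lambda\mathcal J=1$, where $P_\Lambda=\bigotimes_{m\in\Lambda}P_m$. Its norm is polynomial in $d$.

**Lemma 2.** For a sufficiently large fixed $R\ge n+3$,

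$$e^{-S}e^{-\tau H}e^{S}=e^{-\tau H_{\rm eff}/2}\,T'\,e^{-\tau H_{\rm eff}/2}. \tag{2}$$

Here $S=\sum S_Y$ is anti-Hermitian, and $H_{\rm eff}=\sum H_Y$ is Hermitian with $H_Y=P_YH_YP_Y$. The sums run over intervals of at most $R$ cells, and all terms have norm at most $\delta$. The operator $T'$ is a sum over families of disjoint intervals $X$ (possibly the whole ring). Each term has $w'_X$ on these intervals and $P_m$ elsewhere, with

$$\|e^{N_X}w'_X\|\le e^{-2n\sigma d}\,\delta^{|X|}. \tag{3}$$

All terms conserve particle number and are covariant under translations and gauge transformations. On a window of at most $R$ cells, up to a negligible error,

$$\sum_{Y\subset\Lambda}H_Y=-\tau^{-1}\log\big(G^{-1/2}Z(\tau)G^{-1/2}\big), \tag{4}$$

where $Z(t)=\mathcal J^\dagger e^{-tH_\Lambda}\mathcal J$ and $G=Z(\tau)Z(2\tau)^{-1}Z(\tau)$.

*Proof. Step 1: energy of a cell.* Impose Neumann conditions on a cell, with ground state $\varphi$. For two bosons, let $\kappa$ project on coinciding sites and let $\Phi=\varphi\otimes\varphi$. Then $\|\kappa\Phi\|^2\ge1/(Wd)$. For a unit vector $\Psi=z\Phi+\Psi^\perp$,

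$$|z|^2\|\kappa\Phi\|^2\le2\|\kappa\Psi\|^2+2\|\Psi^\perp\|^2 .$$

By (O1), the two-body energy is therefore at least $cd^{-2}$. Group the bosons into pairs and drop the other interactions. This gives

$$H_m^{\rm Neu}\ge cd^{-2}N_m(1-P_m^{\rm Neu})-\delta. \tag{5}$$

The sum of these operators is a lower bound on $H_\Lambda$ with any links removed.

*Step 2: expansion in links.* Sort the paths by the links they cross. Then $e^{-\tau H}$ is a sum, over partitions into intervals, of products of *weights* $w_X$. The weight $w_X$ contains the paths that cross every link inside $X$. Equivalently, it is the alternating sum of $e^{-\tau H_X}$ over subsets of removed links. For one cell, $w_m$ equals $P_m$ up to a negligible term. For $|X|\ge2$ we claim

$$\|e^{N_X}w_X\|\le\delta^{|X|}. \tag{6}$$

If $N_X\ge2|X|$, this follows from (5). Otherwise, consider a single path that crosses $j\ge1$ distinct links. Either it makes at least $j$ traversals of the intervals $\frac18\le{\rm dist}(s,\mathbb Z)\le\frac14$, or it stays where $v_*\ge c$ throughout. The splitting used in Lemma 1 bounds the kernel of such paths by $\delta^j$ in operator norm.

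We may thus multiply each path by $e^{c'd}$ per distinct link crossed and keep the one-body norm below $3$. Hence $\|w_X\|\le3^{N_X}e^{-c'd(|X|-1)}$, which proves (6).

*Step 3: windows.* On a window of at most $R$ cells, multiply $w_X$ by a complex variable $z_\ell$ for each of its links. For $|z_\ell|\le\delta^{-1/2}$, the resulting operator $T(z)$ is exponentially close to $P=P_\Lambda$. Let $\Pi$ be its Riesz projector near $1$. Continue adjoints analytically from real $z$, and define, following des Cloizeaux [12],

$$\Omega=\Pi\mathcal J(\mathcal J^\dagger\Pi\mathcal J)^{-1/2}.$$

Define $H_Y$ inductively by $\sum_{Y\subset\Lambda}H_Y=-\tau^{-1}\log\Omega^\dagger T\Omega$.

To define $S_\Lambda$, put $S'=\sum_{Y\subsetneq\Lambda}S_Y$ and $K=(1-\Pi)e^{S'}(1-P)$, and set

$$e^{S'+S_\Lambda}=\Omega P+K(K^\dagger K)^{-1/2}.$$

The right side is close to $1$, and it is unitary for real $z$.

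If some $z_\ell=0$, both $\Pi$ and $\Omega$ factorize. By induction, $e^{S'}$ then intertwines $P$ with $\Pi$, and $e^{S'}P=\Omega P$. The new terms for $Y=\Lambda$ therefore vanish. The Schwarz lemma in each $z_\ell$ bounds both at $z=1$ by $\delta^{(|\Lambda|-1)/2}$. Single-cell terms are zero.

By (5) and the min-max principle, $e^{N_\Lambda}T(1)(1-\Pi)$ is negligible. Hence $Z(t)=G^{1/2}e^{-t\sum H_Y}G^{1/2}$ up to negligible errors for $t=\tau,2\tau$, which gives (4).

*Step 4: the remainder.* Define $T'$ by (2). It is a product of five operators, each of which factorizes when links are removed. The weights of the four exponentials decay as $\delta^{\#\rm links}$. To see this, insert the $z_\ell$ in their exponents and apply the Schwarz lemma again.

A weight of the product is a sum over five sets of links whose union is all the links of $X$. With (6), this gives $\|e^{N_X}w'_X\|\le\delta^{|X|}$, with a constant $c$ independent of $R$.

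On each window of at most $R$ cells, $T'$ equals $P_\Lambda$ up to a negligible term. Thus $w'_X$ is negligible for $|X|\le R$. For $|X|>R$, choosing $R$ large gives (3). ∎

### B. Effective interactions

Write $E(\eta)=\langle\eta|H_{\rm eff}|\eta\rangle$.

**Lemma 3.** There are constants $J_r$ and translation-invariant terms $\rho_X$, supported on intervals of at most $R$ wells, such that

$$E(\eta)=\sum_{r=1}^nJ_r\sum_m\eta_m\cdots\eta_{m+r}+\sum_X\rho_X(\eta),\qquad|\rho_X|\le\delta\,e^{-\sigma d\min({\rm diam}X,\,n)}.$$

*Proof. Step 1: locality.* Fix a small $\varepsilon$ with $1/\varepsilon$ a multiple of $16$. Mark the bonds at $s\in\varepsilon\mathbb Z\setminus\mathbb Z$. The marks include the links and cut the line into segments.

With any marked bonds removed we still have $Z(t)=1+O(\delta)$, and (4) is additive over the pieces. Inclusion-exclusion gives $E=\sum_IE^I$, where $I$ runs over sets of consecutive marks. The term $E^I$ depends only on the wells in the segments adjacent to $I$. Let $E_X$ collect the terms for which these wells form the interval $X$. Single-well terms are $O(\delta)$.

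Expand (4) in $Z(\tau)-1$ and $Z(2\tau)-1$, up to a fixed degree at which the error is below $e^{-2n\sigma d}$. Then $E^I$ is a finite combination of integrals over *closed histories*. These start and end in $\mathcal J\eta$ and cross exactly the marks in $I$.

Every boson starts at a well, so at most one segment between two neighboring wells of $X$ is not traversed. Since the history is closed, each traversed segment is traversed at least twice. The cost is therefore at least

$$(\sigma-C\varepsilon)\,{\rm diam}X. \tag{7}$$

For small $\varepsilon$, this settles the terms with ${\rm diam}X>n$.

*Step 2: a restricted model.* Call $m+\frac14<s<m+\frac34$ a *corridor* and $|s-m|\le\frac14$ the *basin* of $m$. Compress $H$ to the states in which every boson in basin $m$ has label $m$.

Starting from a pattern, boson $m$ then stays in $|s-m|<\frac34$ and meets only bosons $m\pm1$. By label conservation, a collision either preserves the pair of labels or makes both of them foreign. In the latter case the pair stays in the corridor until the labels are restored. So a basin holds at most one boson and a corridor at most two. When a corridor holds two, a net number of one has entered through each end.

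The restricted energy is a sum over runs of occupied wells. Let $J_r$ be its coefficient of $\eta_m\cdots\eta_{m+r}$. The restricted version of $E_X$ vanishes unless $X$ is fully occupied, so it equals $J_r\prod_X\eta_m$ with $r={\rm diam}X$.

*Step 3: leaving the restricted model.* By Duhamel's formula, $E_X-J_r\prod_X\eta_m$ comes from histories that follow the restricted dynamics until a boson enters a basin with the wrong label. We show that these cost an additional $c_0>0$ beyond (7), independently of $\varepsilon$.

By symmetry, suppose a boson leaves the corridor $(\frac14,\frac34)$ at $\frac14$ with a label $k\not\equiv0$. If it has just traversed $[\frac14,\frac5{16}]$ alone, the extra cost follows from $a(s-k)>a(s)$ on that interval.

Otherwise it collided at some $s<\frac5{16}$. At that moment, the number of bosons left of $\frac5{16}$ exceeded its initial value by one. Some boson must have come there from basin $1$, which it last left with label $1$. There are two cases.

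- It traversed $[\frac7{16},\frac12]$ before any collision. Then $a(1-s)>a(s)$ gives the extra cost.
- It collided at some $s\ge\frac7{16}$. At that moment, the number of bosons left of $\frac7{16}$ was one below its initial value. The net transport through $[\frac5{16},\frac7{16}]$ thus takes both values $\pm1$ and returns to zero. This requires four traversals, while (7) counts at most two.

Choosing $Cn\varepsilon<c_0$ completes the proof. ∎

**Lemma 4.** Equation (1) holds for each of $J_1,\dots,J_n$. In particular, these couplings are positive.

*Proof.* Take a run of $r+1$ bosons in the restricted model. They can be treated as distinguishable, with Hamiltonian $h_0+\sum_{\ell=1}^r\mathcal V_\ell$. Let $\Phi=\bigotimes\varphi_m$ now denote the ground state of $h_0$, and shift its energy to zero.

Let $\kappa_\ell$ project on coinciding sites in corridor $\ell$. For finite $U$ we have $\mathcal V_\ell=U\kappa_\ell$. For $U=\infty$ take

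$$\mathcal V_\ell=(1-\kappa_\ell)h^{(2)}(1-\kappa_\ell)+12\kappa_\ell-h^{(2)},$$

where $h^{(2)}$ is the free Hamiltonian of the pair. This decouples the forbidden states at high energy and preserves the path bounds. In both cases $\mathcal V_\ell$ is bounded. It is supported on the set $\chi$ of configurations within one hop of a collision.

*Two bosons.* Write the ground state as $\Psi=\Phi+\Psi^\perp$. We have $v\ge c$ in the corridor, and both $e$ and the gap of $h_0$ are of order $1/d$. Hence $\|\kappa\Psi^\perp\|^2\le C\langle\Psi^\perp|h_0|\Psi^\perp\rangle$, and it follows that $\|\kappa\Phi\|^2\le CV$. Neighboring values of $\varphi_m$ are comparable. Together with the variational upper bound and (O3), this gives

$$c\|\chi\Phi\|^2\le V\le C\|\chi\Phi\|^2,\qquad\|\chi\Phi\|^2=e^{-\sigma d+o(d)}. \tag{8}$$

*Cumulants.* Let $Z_B(t)=\langle\Phi|e^{-t(h_0+\sum_{\ell\in B}\mathcal V_\ell)}|\Phi\rangle$. Let $z_B$ be the part of its Dyson series that uses every $\ell\in B$. Up to a negligible error, $\Phi$ is obtained by evolving bosons freely from the well centers for a time $\tau$. Thus (7) applies and gives $|z_B|\lesssim e^{-(\sigma-C\varepsilon)d|B|}$.

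The ground energy is $-\tau^{-1}\log[Z_B(2\tau)/Z_B(\tau)]$ up to a negligible error, and $J_r$ is its alternating sum over $B$. Terms of the logarithm that use a link twice are $O(\delta V^r)$. Therefore $-\tau J_r$ equals, up to $O(\delta V^r)$, the difference between $t=2\tau$ and $t=\tau$ of the cumulant of the $z_B$.

A boson that visits its two corridors in the order left-right-left, or the reverse, traverses a fixed interval four times. Such paths again contribute $O(\delta V^r)$. We may thus keep only the Dyson terms in which the interaction periods of adjacent links do not overlap.

A period of duration $u$ sums to $-\mathcal V\,\delta_{\rm Dirac}(u)+\mathcal Ve^{-u(h^{(2)}+\mathcal V)}\mathcal V$. Multiply this kernel by $\Phi$ at its initial and final configurations, and call the result $d\lambda$. A boson that starts in a corridor either stays where $v_*\ge c$ or makes a traversal. The propagator from $\chi$ to $\chi$ is thus dominated by a positive kernel of norm at most $Ce^{-cu}+\delta$. By (8), for $u\le2\tau$,

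$$\int(1+u)^2\,|d\lambda|\le CV. \tag{9}$$

A boson shared by two periods contributes a factor $k$. It vanishes if the periods overlap. Otherwise $k=e^{-th}(y,y')/\varphi(y)\varphi(y')$, where $t$ is the time between the periods and $h\varphi=0$. The links form a chain, so taking the cumulant replaces each $k$ by $k-1$.

Configurations extending over a time longer than $\tau$ contribute $O(\delta V^r)$, by (O1) and the bound preceding (9). For the others, the difference between $2\tau$ and $\tau$ yields a factor $\tau$ from the overall time translation. Each relative time can be integrated separately:

$$\int(k-1)=g+g'-u_\ell-u_{\ell+1}.$$

Here $g$ and $g'$ belong to the two time orders. Each has the form $g(y,y')=\int_0^\infty(k-1)\,dt$, with $y,y'$ in opposite corridors.

*The sign.* Let $\Pi_b=\sum_{y\le b}\varphi(y)^2$ and $c_b=\varphi(b)\varphi(b+1)$. After the ground-state transformation, the quadratic form of $h$ is $\sum_bc_b(\nabla_bf)^2$. Inverting it on functions of mean zero gives

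$$g(y,y')=\sum_b\frac{(\Pi_b-1_{y\le b})(\Pi_b-1_{y'\le b})}{c_b}.$$

Bonds outside $[y,y']$ contribute $O(\delta)$. Bonds inside contribute $-\Pi_b(1-\Pi_b)/c_b$. By (O3), those within $O(\sqrt d)$ rungs of the well give $O(d)$ in total, as do those in the corridors. The others give $-(1+o(1))/(2\sinh a)$ each. Since $a\simeq2\pi\alpha|b|$ at a distance $|b|\ll d$ from the well,

$$g=-(1+o(1))\frac{\log d}{4\pi\alpha},$$

uniformly in $y,y'$.

The case $r=1$ shows that $\int d\lambda=-(1+o(1))V$. By (9), the terms $u_\ell$ and the $o(1)$ variation of $g$ are subleading. Thus $-J_r=(1+o(1))(-V)^r(-\log d/2\pi\alpha)^{r-1}$, which is (1). ∎

It remains to bound the transitions between patterns. The hypothesis $n\le W^2/3$ enters here.

**Lemma 5.** Let $r$ be the minimum of $n$ and all distances between holes of $\eta$ in $Y$. Then $|\langle\eta'|H_Y|\eta\rangle|\le\delta J_r$ for $\eta'\ne\eta$.

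*Proof. Step 1: an exponential weight.* Define

$$p(s)=\sum_{m<s}(\eta_m-\eta'_m)(s-m),\qquad D(\eta,\eta')=\int a(p(s))\,ds .$$

Conservation of particle number and total label forces $p\equiv0\pmod W$ outside $Y$.

For a bond $b$ at $s_b$, let $p_b=\sum_{i:\,s_i<s_b}(s_b-k_i)$ modulo $W$, and let $p_b^\eta$ be its value in $\mathcal J\eta$. We use the Combes-Thomas method [13] with the weight

$$\Theta=(1-\varepsilon')\sum_{b:\ {\rm dist}(s_b,\mathbb Z)>\varepsilon'}a(p_b-p_b^\eta).$$

This operator commutes with the interaction. By subadditivity, a hop across $b$ with label $k$ changes it by at most $(1-\varepsilon')a(s_b-k)$. In the Hermitian part of $e^\Theta He^{-\Theta}$, that hop has amplitude at most $1+(1-\varepsilon')v/2$.

By (O1), the Hermitian part is at least $-\delta$. Since $\varepsilon'$ is arbitrary, $|Z(t)_{\eta'\eta}|\lesssim e^{-dD}$. The function $D$ obeys the triangle inequality, so the expansion of (4) obeys the same bound. There are finitely many patterns in $Y$, so it suffices to prove $D>r\sigma$.

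*Step 2: the distance.* The function $p$ takes integer values at the wells. Its slope changes there by at most one, and it decreases only at holes of $\eta$. Take a maximal stretch of $L\ge2$ unit intervals of $s$ on none of which $p$ is identically $0$ modulo $W$.

Suppose the slope decreases only once on the closed stretch. Then $p$ runs with unit slope between different multiples of $W$, and

$$D\ge\int_0^Wa\ge\frac{4W}\pi\,{\rm arsinh}\,1>\frac{\pi W}3>n\sigma .$$

Otherwise the stretch contains two holes, so $r\le\min(L,n)$. Put $A=\int_0^1a$ and $x=\pi/W$. Each unit interval of the stretch contributes at least $A$. For $W=2$ we have $n=1$, and $D\ge2A>\sigma$ suffices.

For $W\ge3$ we use

$$a(1)+2A>3x>3\sigma. \tag{10}$$

If $W\ge4$, this follows from $a(u)\ge2xu-\frac23(xu)^3$. If $W=3$, it follows from $a(1)>1.56$ and $A\ge x-x^3/6>0.85$.

Let $W=3$. If $L\ge4$, then $D\ge4A>\pi>3\sigma\ge n\sigma$. If $L\le3$, the only possible slopes are $\pm(1,0,-1)$, and (10) applies.

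Let $W\ge4$. Cut the stretch wherever $p\in W\mathbb Z$. In each piece, $a(p)$ has mean $A$ on the first and last unit step of $p$, and $a(p)\ge a(1)$ elsewhere. These two steps occupy at most $2/3$ of the piece, for the following reasons.

- If $p$ returns to the same multiple of $W$, the piece contains a whole unit interval of zero slope.
- If $p$ reaches the next multiple, the second and the penultimate steps are distinct. Each lasts at least half as long as the adjacent end step.

Thus $D\ge L(a(1)+2A)/3>L\sigma$. ∎

### C. Grand-canonical phase diagram

**Classical energy.** The $q$ patterns with holes at spacing $q$ are the *crystals*. Put $R'=R+q$, and call $m$ *irregular* if $\eta$ is not a crystal on $[m-R',m+R']$. Define $F_m$ as the sum of two terms:

- $J_n$, if $m$ is irregular;
- $J_r$, if $m$ is a hole and the next hole is at a distance $r\le n$.

Expand each $\rho_X$ in the hole variables $1-\eta_m$. Constant and linear terms only shift the energy and $\mu$. Every other term contains two holes at some distance $r$ and is bounded by $\delta J_{\min(r,n)}$.

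Let $r_i$ be the spacings of consecutive holes. Up to a multiple of $M$, the remaining part of $E-\mu N$ is

$$\sum_i\big[u(r_i)+b\,(r_i-q)\big],\qquad u(r)=\sum_{j=r}^n(j+1-r)J_j,\qquad b=\frac{\mu_0-\mu}q ,$$

for a constant $\mu_0=O(\delta)$. If there are no holes, it is $bM$.

Let $\beta J_n\le b\le(1-\beta)J_n$, which is the interval of $\mu$ in the theorem. The bracket vanishes for $r_i=q$. It is at least $\beta J_{r_i}$ for $r_i\le n$, and at least $\beta J_n(r_i-q)$ for $r_i>q$. The sum is therefore at least $c\sum F_m$. Relative to their value in a crystal, the other terms are at most $\delta\sum F_m$.

Averaging the energy density over $q$ translates gives a local function $f_m$, which vanishes at regular $m$, with

$$E-\mu N=M(e_0-\mu\nu)+\sum_mf_m,\qquad\sum_mf_m\ge c\sum_mF_m . \tag{11}$$

This holds on long rings of any length. It thus also holds on any interval flanked by two crystals. Lemma 5 gives

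$$\sum_{\eta'\ne\eta}|\langle\eta'|H_Y|\eta\rangle|\le\delta\Big(J_n+\sum_{m\in Y}F_m\Big). \tag{12}$$

**Contours.** Let $t_0$ be the multiple of $\tau$ nearest to $d/J_n$. We expand ${\rm Tr}\,e^{-Kt_0(H-\mu\hat N)}$ using (2), for $K\in\{M,2M,3M\}$.

In a history, each cell is in the state $0$, $1$ or $*$, where $*$ denotes the range of $1-P_m$. An *event* is an off-diagonal term of $H_{\rm eff}$ or a factor $w'_X$.

Every $*$ is produced by a factor $w'_X$ and lasts for one step $\tau$. Treating it as $0$ in (11) costs at most $2^{|X|}$ per factor. Its chemical potential is absorbed using the factor $e^{N_X}$ in (3).

A network of factors $w'_X$ joined by $*$ lines is bounded by the product of their norms, unless it winds around the time direction. In that case, use trace norms in its thinnest time step. By (3) they cost a $d$-dependent constant per cell. There are at least $M$ steps, so for $M\ge M_0(d)$ this costs at most $2$ per cell of the network.

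Divide space-time into boxes of one cell and duration $t_0$. A box is *bad* if, during its time, an event occurs within distance $R'$ or its cell is irregular. A *contour* $\Gamma$ is a connected component of bad boxes, together with the crystals that surround it. After removing the factor $e^{-Kt_0M(e_0-\mu\nu)}$, the weights factorize over contours. We claim

$$|w(\Gamma)|\le\delta^{|\Gamma|}. \tag{13}$$

A bad box with no event nearby has $\int F_m\,dt\ge d/2$. Half of the bound in (11) therefore supplies a factor $\delta$ for each such box. For the other boxes, extract from each event a factor $e^{-c'd}$ per box that it makes bad. For small $c'$, (3) and (12) still hold after this, with a smaller exponent $c$.

By (12), the total rate of off-diagonal events is then below the other half of the bound in (11), up to $\delta J_n$ per cell. Summing over these events gives at most $e^{\delta J_nt_0|\Gamma|}$. By (3), summing over the factors $w'_X$ gives at most $\exp(t_0e^{-2n\sigma d}|\Gamma|)$. Both are below $2^{|\Gamma|}$, and the initial states of the boxes give $3^{|\Gamma|}$. This proves (13).

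**Summing the contours.** We apply the standard Pirogov-Sinai argument [14]. Call a contour *small* if its diameter is below $M/2$. A small contour carries no net charge and transports none around the ring. Its weight is therefore independent of $\mu$ and $\theta_y$.

Multiply the weight of each small contour by the ratios of the partition functions of its interior components, taken with their actual crystal and with the exterior crystal. The small contours then form a polymer gas for each exterior crystal.

By induction on the diameter, the modified weights obey (13). Indeed, the cluster expansion converges in each interior. Changing the crystal amounts to a shift by fewer than $q$ cells, so it changes the logarithm of the partition function by only $O(\delta|\Gamma|)$.

All $q$ gases have the same free energy. If large contours are present, sum first over the small contours in the regions between them. This gives the same free energy up to boundary terms, so by (13) such histories contribute $O(\delta^M)$. Hence

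$${\rm Tr}\,e^{-Kt_0(H-\mu\hat N)}=e^{-Kt_0M(e_\infty-\mu\nu)}\,\big(q+O(\delta^M)\big), \tag{14}$$

where $e_\infty$ is independent of $M$, $\mu$ and $\theta_y$. Taking moduli, we may assume that it is real.

**Proof of statements 1 and 2.** Let $\epsilon_i$ be the eigenvalues of $H-\mu\hat N-M(e_\infty-\mu\nu)$, and put $x_i=e^{-Mt_0\epsilon_i}$. By (14), each of $\sum x_i$, $\sum x_i^2$ and $\sum x_i^3$ equals $q+O(\delta^M)$. Therefore

$$\sum_ix_i(1-x_i)^2=O(\delta^M).$$

So exactly $q$ of the $x_i$ are $1+O(\delta^{M/2})$, and the others sum to $O(\delta^M)$. For the others, $\epsilon_i\ge cd/t_0\ge c'J_n$.

Take $\mu$ at the center of its interval. If one of the $q$ low levels had $N\ne\nu M$, changing $\mu$ by $\pm J_n/4$ would give it $\epsilon_i\le-J_n/8$. This contradicts the same spectral bound at the new $\mu$. ∎

## V. Topological classification and fractional Thouless pump

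When $\theta_x$ increases by $2\pi$, every well moves to the position of the next one. A crystal that follows the wells carries on average $n/q$ bosons through a cut, and it returns to itself after $q$ cycles. We now confirm this by computing the Chern number of the multiplet [15].

### A. Local order

Choose two space-time points, and call a contour *marked* if its bounding rectangle contains one of them. Treat marked contours as we treated large ones. At most $j^2C^j$ of them have size $j$, so histories containing one contribute $O(\delta)$ relative to (14). This remains true after any modification of the weights of marked contours that preserves (13).

Let $\mathcal P(\theta_x,\theta_y)$ project on the multiplet. By Sec. IV C, the normalized operator $e^{-Mt_0(H-\mu\hat N)}$ equals $\mathcal P$ up to $O(\delta^{M/2})$ in trace norm.

Insert single-cell projectors at the two points. Without marked contours they take their values in the exterior crystal. Conjugation by $e^S$ changes them by only $O(\delta)$. This proves statement 3. It also shows that $\|(1-P_m)\mathcal P\|\le\delta$ and ${\rm Tr}\,\mathcal P\hat\eta_m=n+O(\delta)$.

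Next, place the twist $\theta_y$ on a single link. In the expansion of (2), switch it on for only half of the imaginary time, and mark the two switching points. Unmarked small contours keep their weights. Since $S$ depends on $\theta_y$ only through $O(1)$ terms of norm at most $\delta$, we obtain ${\rm Tr}\,\mathcal P(\theta_x,\theta_y)\mathcal P(\theta_x,0)=q+O(\delta)$. Hence

$$\|\mathcal P(\theta_x,\theta_y)-\mathcal P(\theta_x,0)\|\le\delta \tag{15}$$

whenever the twist sits on a link.

### B. Many-body Chern number

Use a gauge in which $H$ is periodic in both angles. Fix the twist $\theta_y$ on the bond that links cells $0$ and $1$ at $\theta_x=0$. As $\theta_x$ grows to $2\pi$, that link moves away from the fixed bond by $d$ rungs.

Let $Q(\theta_x)$ count the bosons between the fixed bond and the moving link. Make it continuous by giving fractional weight to one rung next to the link. Then $Q(0)=0$ and $Q(2\pi)=N_1$, the number of bosons in cell $1$.

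In the multiplet, that rung is empty up to $O(\delta)$. Moving the twist to the link is a gauge transformation. With a suitable orientation, (15) therefore shows that $e^{i\theta_yQ}$ maps the range of $\mathcal P(\theta_x,0)$ to within $O(\delta)$ of the range of $\mathcal P(\theta_x,\theta_y)$.

Let $\psi(\theta_x)$ be a periodic orthonormal frame of $\mathcal P(\theta_x,0)$. Then

$$\mathcal P(\theta_x,\theta_y)\,e^{i\theta_yQ(\theta_x)}\,\psi(\theta_x)$$

is a continuous frame on the whole square $[0,2\pi]^2$. The Chern number is the winding of the determinants of its transition matrices along the boundary.

Between $\theta_y=0$ and $\theta_y=2\pi$, the transition matrix is $1+O(\delta)$. Between $\theta_x=0$ and $\theta_x=2\pi$, it is

$$1+(e^{i\theta_y}-1)B+O(\delta),\qquad B=\psi^\dagger\hat\eta_1\psi .$$

This matrix is unitary up to $O(\delta)$, so every eigenvalue of $B$ is close to $0$ or $1$. Since ${\rm Tr}\,B=n+O(\delta)$, exactly $n$ are close to $1$. The determinant winds $n$ times, which proves statement 4. ∎

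## VI. Summary and Outlook

At small flux, on-site repulsion of any strength makes the thin-torus Hofstadter-Hubbard model incompressible at the fillings $n/(n+1)$ with $n\le W^2/3$. Each of these states is a crystal with a gap uniform in the length, and each defines a pump with Chern number $n/(n+1)$. For $W=2$, this establishes the small-flux version of the CDW and pump proposed in [2].

The higher fractions arise by a different mechanism from the electrostatic hierarchy [4]. In a continuum lowest Landau level, the direct contact repulsion between orbitals $r$ apart has the exponential order $V^{r^2}$. The chain of collisions in Lemma 4 passes through higher bands and has the much larger order $V^r$.

The gaps obtained here are exponentially small in $1/\alpha$, and we have not estimated $d_0$. It remains open to reach the flux $1/4$ of [2], and to follow these crystals to the two-dimensional Jain liquids.
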